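# Arithmetic clustering of the fractional parts of $n^2\alpha$ for quadratic irrationals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\alpha$ be irrational and consider the points $n^2\alpha \bmod 1$, $1\le n\le N$. Their local statistics describe the spectrum of a simple integrable system [1], and are expected to be those of independent uniform points unless $\alpha$ has unusually good rational approximations. The standard test case is $\alpha=\sqrt2$, for which the numerical evidence goes back to [3].

For $m\ge2$ and $0<\delta\le\frac12$, let $C_m(N,\delta)$ be the number of $m$-element subsets of $\{1,\dots,N\}$ whose points lie in a common closed arc of length $\delta$. For independent uniform points, the mean of this quantity is

$$m\binom Nm\delta^{m-1}\sim \frac{N^m\delta^{m-1}}{(m-1)!}. \tag{1.1}$$

In the same model the shortest arc containing $m$ points has length of order $N^{-m/(m-1)}$. The fullest arc of length $1/N$ contains about $\log N/\log\log N$ points.

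Rudnick, Sarnak and Zaharescu [8] conjectured that under a diophantine hypothesis all the $m$-level correlations are Poissonian. In particular, (1.1) should be the asymptotic size of $C_m(N,\delta)$ when $m$ and $N\delta$ are fixed. They showed that, assuming the ABC conjecture, every real algebraic irrational satisfies their hypothesis. They also proved Poissonian behaviour along a subsequence for certain well approximable $\alpha$.

The pair correlation is Poissonian for almost all $\alpha$ [7, 5]. Technau and Walker [9] treat triple correlations in longer arcs, and Lutsko, Rome and Technau [6] treat correlations of $n^d\alpha$ for large $d$.

The results below fall short of deciding the conjecture of [8]. They show that for $\sqrt2$, and for every other quadratic irrational, the random model fails just outside the range which the conjecture covers. It fails for some fixed $m$ as soon as the arcs are shortened by any power of $N$. It also fails in arcs of length $1/N$ once $m$ is of order $\log\log N$.

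The mechanism applies to all even powers. We write $C_m^{(d)}(N,\delta)$ for the corresponding count for $n^d\alpha$, so that $C_m=C_m^{(2)}$.

**Theorem 1.** *Let $\alpha$ be a real quadratic irrational, let $d\ge2$ be even and let $m\ge2$. There are positive constants $c,C$, depending on $\alpha,d,m$, such that*
$$C^{(d)}_m(N,\delta)\ge c\,(\delta N^2)^{2/(d+2)}$$
*whenever $N\ge2$ and $CN^{-2}\le\delta\le N^{-1}$. In particular, $C_m(N,\delta)\ge cN\sqrt\delta$ in this range.*

For $m\ge3$, the bound $N\sqrt\delta$ exceeds (1.1) by a power of $N$ throughout the range

$$CN^{-2}\le\delta\le N^{-1-\frac1{2m-3}-\epsilon}. \tag{1.2}$$

So the random model fails for triples below the scale $N^{-4/3}$. As $m$ grows, the upper end of (1.2) approaches the mean spacing.

Write $\|x\|$ for the distance from $x$ to the nearest integer. A quadratic irrational satisfies $\|k\alpha\|\gg1/k$, so two of the points $n^2\alpha$ are always at distance $\gg N^{-2}$. Theorem 1 therefore determines the order of the smallest spacings of every order.

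**Corollary.** *For a real quadratic irrational $\alpha$ and any fixed $m\ge2$, the shortest arc containing $m$ of the points $n^2\alpha$, $n\le N$, has length $\asymp_{\alpha,m}N^{-2}$ for all large $N$.*

At the scale of the mean spacing there are clusters larger than any power of $\log N$.

**Theorem 2.** *Let $\alpha$ be a real quadratic irrational and let $d\ge2$ be even. As $N\to\infty$, some arc of length $1/N$ contains at least*
$$\exp\left(\Big(\frac{2\log2}{d+2}+o(1)\Big)\frac{\log N}{\log\log N}\right)$$
*of the points $n^d\alpha$, $n\le N$. Consequently, for $d=2$, $m=\lfloor3\log\log N\rfloor$ and all large $N$,*
$$C_m(N,1/N)\ge N^{1.03}.$$

For these values of $m$ and $\delta$, the mean in the random model is at most $N/(m-1)!$.

The excess of triples in Theorem 1 depends on $\alpha$ being special. For a typical $\alpha$, the random model gives an essentially correct upper bound at every scale.

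**Theorem 3.** *For almost every $\alpha$ and every $\epsilon>0$,*
$$C_3(N,\delta)\ll_{\alpha,\epsilon}N^{3+\epsilon}\delta^2$$
*uniformly for $N\ge1$ and $0<\delta\le\frac12$. In particular, for large $N$ no arc of length $N^{-3/2-\epsilon}$ contains three of the points $n^2\alpha$, $n\le N$.*

The simplest instance of the clustering is classical. If $q$ runs through the denominators of the convergents to a quadratic irrational, then $q\|q\alpha\|$ approaches a finite set. For example, the Pell numbers $P_j=1,2,5,12,\dots$ satisfy

$$\sqrt2\,P_j^2\equiv(-1)^{j+1}\frac{\sqrt2}4+\frac{(\sqrt2-1)^{2j}}{2\sqrt2}\pmod1 .$$

We extend this congruence from traces of powers of a unit to traces of general quadratic integers. The position of $n^2\alpha$ is then governed by a norm, and elements of equal norm form a cluster.

Pell sequences were used by Blomer, Bourgain, Radziwiłł and Rudnick [2] to produce close pairs of eigenvalues of rectangular billiards. Their pairs occur at the scale that the random model predicts. The proof of Theorem 2 adapts Wigert's classical construction of integers with many divisors.

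## 2. A norm identity

Write
$$\alpha=\frac{p+r\sqrt D}{q},$$
where $p,r,q,D$ are integers, $r\ne0$, $q\ge1$, and $D>1$ is not a square. Put $\mathcal O=\mathbf Z[\sqrt D]$, and denote conjugation in $\mathbf Q(\sqrt D)$ by a prime. By the solubility of Pell's equation we may fix $u\in\mathcal O$ with $u>1$ and $uu'=1$.

**Lemma 4.** *Let $d$ be even and $B\in q\mathcal O$. Put $n=B+B'$ and $M=BB'$, both of which are integers. Then*
$$\alpha n^d\equiv\binom d{d/2}\alpha M^{d/2}+(\alpha-\alpha')\sum_{0\le j<d/2}\binom djM^j(B')^{d-2j}\pmod1. \tag{2.1}$$

*Proof.* Pairing opposite terms in the binomial expansion gives
$$n^d=\binom d{d/2}M^{d/2}+\sum_{0\le j<d/2}\binom djM^j\left(B^{d-2j}+(B')^{d-2j}\right).$$
For $k\ge1$ we have $\alpha B^k\in\mathcal O$, so its trace $\alpha B^k+\alpha'(B')^k$ is an integer. Hence
$$\alpha\left(B^k+(B')^k\right)\equiv(\alpha-\alpha')(B')^k\pmod1.$$
Multiplying by the integers $\binom djM^j$, with $k=d-2j$, and summing gives (2.1). ∎

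The first term on the right of (2.1) depends only on the norm of $B$. The remaining terms are small when $B'$ is small.

## 3. A clustering principle

Call $\gamma\in\mathcal O$ *totally positive* if $\gamma>0$ and $\gamma'>0$. An *orbit* is a set $\{\gamma u^j:j\in\mathbf Z\}$ with $\gamma$ totally positive. Its elements all have the same norm $\gamma\gamma'$, a positive integer which we call the norm of the orbit.

**Lemma 5.** *Fix $\alpha$, an even $d\ge2$ and an integer $h\ge1$. There is $\kappa>0$ with the following property. Let $N\ge2$ and $0<\delta\le1/N$, and put*
$$X=\kappa\,(\delta N^2)^{2/(d+2)}.$$
*To each orbit of norm at most $X$ one can attach a set of $h$ integers in $[1,N]$, so that:*

*(i) different orbits receive disjoint sets;*

*(ii) as $n$ runs through all the sets attached to orbits of one given norm, the points $n^d\alpha$ lie in a single arc of length $\delta$.*

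*Proof.* Put $K=2u^h$. For an orbit represented by $\gamma$, exactly $h$ of the numbers $B=q\gamma u^j$ lie in the interval $(N/K,N/2]$. We attach to the orbit the corresponding integers $n=B+B'$.

For these $B$ we have $1\le M=BB'\le q^2X$, and therefore
$$0<B'\le\frac{Kq^2X}{N}. \tag{3.1}$$
Since $\delta\le1/N$ and $d\ge2$, we have $X\le\kappa\sqrt N$. Taking $\kappa<1/(Kq^2)$ gives $0<B'<1$. Thus $n$ is a positive integer with $n<N/2+1\le N$.

Suppose that two of the chosen elements $B_1,B_2$ have the same trace. Then $B_1'-B_2'$ is an integer multiple of $\sqrt D$ of absolute value less than $1$, so $B_1=B_2$. Each set therefore has $h$ elements, and (i) holds.

For (ii), the sum over $j$ in (2.1) is positive. Since $M\ge1$ and $B'<1$, it is at most
$$2^dM^{d/2-1}(B')^2\le2^dK^2\,\frac{(q^2X)^{d/2+1}}{N^2}=2^dK^2(q^2\kappa)^{d/2+1}\,\delta,$$
where we used (3.1). Decrease $\kappa$ so that
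$$|\alpha-\alpha'|\,2^dK^2(q^2\kappa)^{d/2+1}\le1.$$
By Lemma 4, the point $n^d\alpha$ then lies within $\delta$ of $\binom d{d/2}\alpha M^{d/2}$, on the side given by the sign of $\alpha-\alpha'$. This arc depends only on the norm of the orbit. ∎

## 4. Proof of Theorem 1

We first show that for $X\ge1$ there are $\gg_{D,u}X$ orbits of norm at most $X$. Put
$$\rho=\frac{u^2-1}{(u^2+1)\sqrt D},$$
and consider the elements $\gamma=x+y\sqrt D$ with
$$1\le x\le\sqrt X,\qquad 0\le y<\rho x.$$
Each is totally positive, has norm at most $X$, and satisfies $1\le\gamma/\gamma'<u^2$. Multiplication by $u$ multiplies $\gamma/\gamma'$ by $u^2$, so these elements lie in distinct orbits. Their number is at least
$$\sum_{1\le x\le\sqrt X}\rho x\ge\frac{\rho X}8 .$$

Now apply Lemma 5 with $h=m$, and choose $C$ so that $X\ge1$ when $\delta\ge CN^{-2}$. Each orbit of norm at most $X$ supplies an $m$-element subset of $[1,N]$ whose points lie in an arc of length $\delta$. These subsets are distinct, and indeed disjoint. Hence
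$$C_m^{(d)}(N,\delta)\ge\frac{\rho\kappa}8\,(\delta N^2)^{2/(d+2)}.\qquad∎$$

## 5. Proof of Theorem 2

Here we need many orbits with the same norm. We use the classical fact that, for a positive nonsquare $D$, the primes of the form $x^2-Dy^2$ have positive natural density among all primes. This is Chebotarev's theorem applied to the narrow ring class field of $\mathcal O$.

Let $p_1<p_2<\cdots$ be the primes of this form which do not divide $2D$. Then $p_k\ll_D k\log(2k)$, so
$$\log(p_1\cdots p_k)\le(1+o(1))\,k\log k. \tag{5.1}$$
Write $p_i=\pi_i\pi_i'$ with $\pi_i\in\mathcal O$. After a change of sign, $\pi_i$ is totally positive. The prime $p_i$ is unramified in $\mathbf Q(\sqrt D)$, so $\pi_i$ and $\pi_i'$ generate distinct prime ideals of the ring of integers.

By unique factorization of ideals, the $2^k$ products
$$\gamma_1\cdots\gamma_k,\qquad\gamma_i\in\{\pi_i,\pi_i'\},$$
generate distinct ideals. They therefore represent $2^k$ distinct orbits, all of norm $p_1\cdots p_k$.

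Apply Lemma 5 with $h=1$ and $\delta=1/N$, so that $X=\kappa N^{2/(d+2)}$. Take the largest $k$ with $p_1\cdots p_k\le X$. By (5.1),
$$k\ge\Big(\frac2{d+2}+o(1)\Big)\frac{\log N}{\log\log N}.$$
The lemma gives $2^k$ distinct integers $n\le N$ whose points lie in one arc of length $1/N$. This proves the first assertion.

For $d=2$ and $m=\lfloor3\log\log N\rfloor$, count the $m$-element subsets of this one cluster:
$$C_m(N,1/N)\ge\binom{2^k}m\ge\Big(\frac{2^k}m\Big)^m\ge N^{\frac32\log2+o(1)}.$$
Since $\frac32\log2>1.039$, the second assertion follows. ∎

## 6. Proof of Theorem 3

We bound the mean of $C_3(N,\delta)$ over $\alpha\in[0,1]$. Throughout this section $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on it.

For $1\le x<y<z\le N$, put
$$A=y^2-x^2,\qquad B=z^2-x^2,\qquad g=\gcd(A,B),\qquad a=A/g,\qquad b=B/g.$$
Thus $1\le a<b$ and $\gcd(a,b)=1$.

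**Lemma 6.** *The set of $\alpha\in[0,1]$ with $\|A\alpha\|\le\delta$ and $\|B\alpha\|\le\delta$ has measure at most $8\delta^2+2\delta/b$.*

*Proof.* Multiplication by $g$ preserves Lebesgue measure on $\mathbf R/\mathbf Z$, so we may replace $A,B$ by $a,b$. The second condition places $\alpha$ within $\delta/b$ of some $j/b$. The first then forces $\|aj/b\|\le2\delta$. This holds for at most $4\delta b+1$ residues $j$ modulo $b$, and each contributes measure at most $2\delta/b$. ∎

We shall use the divisor bound $\tau(k)\ll k^\epsilon$, together with its standard extension to binary quadratic forms (see [4] or [10, Lemma 3.5]): if $a,b,k$ are nonzero integers, then the equation $by^2-az^2=k$ has $O((|abk|N)^\epsilon)$ integer solutions with $1\le y,z\le N$.

**Lemma 7.** *With $b=b(x,y,z)$ as above,*
$$\sum_{1\le x<y<z\le N}\frac1b\ll N^{3/2+\epsilon}.$$

*Proof.* First consider the triples with $b\le\sqrt N$. The relation $bA=aB$ reads
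$$by^2-az^2=(b-a)x^2,$$
and the right side is nonzero. For given $a,b,x$ there are $O(N^\epsilon)$ pairs $y,z$. These triples therefore contribute
$$\ll N^{1+\epsilon}\sum_{b\le\sqrt N}\ \sum_{a<b}\frac1b\ll N^{3/2+\epsilon}.$$

Now consider the triples with $b>\sqrt N$. Fix $x$, $z$ and the divisor $g$ of $B$, which determines $b=B/g$. Since $g$ divides $(y-x)(y+x)$, there is a factorization $g=g_1g_2$ with
$$y\equiv x\pmod{g_1},\qquad y\equiv-x\pmod{g_2}.$$
Put $f=\gcd(g_1,g_2)$. These congruences force $f\mid2x$. Also $f^2\mid B$, so $f^2$ divides $4B+4x^2=4z^2$, and hence $f\mid2z$. Thus $f\le2\gcd(x,z)$.

The congruences determine $y$ modulo $g/f$. This leaves at most $1+2N\gcd(x,z)/g$ values of $y$, each with weight $1/b=g/B$. For given $x,z$ there are $O(N^\epsilon)$ choices of $g,g_1,g_2$. The contribution of these triples is therefore
$$\ll N^\epsilon\sum_{x<z\le N}\left(\frac1{\sqrt N}+\frac{N\gcd(x,z)}{z^2-x^2}\right). \tag{6.1}$$
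Writing $x=ex_1$ and $z=ez_1$ with $e=\gcd(x,z)$, we find
$$\sum_{x<z\le N}\frac{\gcd(x,z)}{z^2-x^2}\le\sum_{e\le N}\frac1e\sum_{x_1<z_1\le N}\frac1{(z_1-x_1)(z_1+x_1)}\ll(\log2N)^3.$$
So (6.1) is $O(N^{3/2+\epsilon})$. ∎

A triple counted by $C_3(N,\delta)$ satisfies both conditions of Lemma 6. The two lemmas give
$$\int_0^1C_3(N,\delta)\,d\alpha\ll N^3\delta^2+N^{3/2+\epsilon}\delta. \tag{6.2}$$

Fix $0<\eta<1/10$. Let $N$ run through the powers of $2$, and for each $N$ let $\delta$ run through the $O(\log N)$ powers of $2$ in $[N^{-2},\frac12]$. By (6.2) with $\epsilon=\eta/2$ and Markov's inequality, the bound
$$C_3(N,\delta)\le N^\eta\left(N^3\delta^2+N^{3/2}\delta\right) \tag{6.3}$$
fails on a set of measure $O(N^{-\eta/2})$. These measures have a finite sum. By the Borel–Cantelli lemma, for almost every $\alpha$ the bound (6.3) holds for all these pairs $(N,\delta)$ once $N$ is large.

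The function $C_3(N,\delta)$ is nondecreasing in both variables. Hence, for such $\alpha$, (6.3) holds up to an absolute constant for all large $N$ and all $\delta\in[N^{-2},\frac12]$.

At $\delta_0=N^{-3/2-2\eta}$ the right side of (6.3) tends to zero. Since $C_3$ is an integer, it vanishes for all $\delta\le\delta_0$ when $N$ is large. For $\delta\ge\delta_0$ we have $N^{3/2}\delta\le N^{3+2\eta}\delta^2$. In both cases
$$C_3(N,\delta)\ll N^{3+3\eta}\delta^2.$$

The finitely many remaining $N$ affect only the implied constant, because the points $n^2\alpha$ are distinct for irrational $\alpha$. Letting $\eta$ run through a sequence tending to zero completes the proof. ∎

## References

[1] M. V. Berry and M. Tabor, *Level clustering in the regular spectrum*, Proc. Roy. Soc. London A 356 (1977), 375–394.

[2] V. Blomer, J. Bourgain, M. Radziwiłł and Z. Rudnick, *Small gaps in the spectrum of the rectangular billiard*, Ann. Sci. Éc. Norm. Supér. 50 (2017), 1283–1300.

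[3] G. Casati, I. Guarneri and F. M. Izrailev, *Statistical properties of the quasi-energy spectrum of a simple integrable system*, Phys. Lett. A 124 (1987), 263–266.

[4] T. Estermann, *Einige Sätze über quadratfreie Zahlen*, Math. Ann. 105 (1931), 653–662.

[5] D. R. Heath-Brown, *Pair correlation for fractional parts of $\alpha n^2$*, Math. Proc. Cambridge Philos. Soc. 148 (2010), 385–407.

[6] C. Lutsko, N. Rome and N. Technau, *Poissonian correlations of $\alpha n^d$ mod 1*, arXiv:2605.06974.

[7] Z. Rudnick and P. Sarnak, *The pair correlation function of fractional parts of polynomials*, Comm. Math. Phys. 194 (1998), 61–70.

[8] Z. Rudnick, P. Sarnak and A. Zaharescu, *The distribution of spacings between the fractional parts of $n^2\alpha$*, Invent. Math. 145 (2001), 37–57.

[9] N. Technau and A. Walker, *On the triple correlations of fractional parts of $n^2\alpha$*, arXiv:2005.01490.

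[10] R. C. Vaughan and T. D. Wooley, *Further improvements in Waring's problem*, Acta Math. 174 (1995), 147–240.
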